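\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Ani}{\mathbf{Ani}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Picond}{\Pi_{\infty}^{\mathrm{cond}}}
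\newcommand{\Pione}{\Pi_{1}^{\mathrm{cond}}}
\newcommand{\proet}{\textup{pro\'et}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}

\title{\Large Descent for the condensed homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haine--Holzschuh--Lara--Mair--Martini--Wolf proved that the hypercomplete pro\'etale $\infty$-topos and the condensed homotopy type of a scheme satisfy integral hyperdescent.
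We extend this to all cofiltered limits of qfh covers.
These include arbitrary field extensions and all faithfully flat morphisms between excellent $\QQ$-schemes.

We then determine exactly which morphisms are of universal descent for pro\'etale sheaves of sets, or equivalently for the condensed fundamental groupoid.
They are the v-covers for which, over each absolutely integrally closed local domain, a single local branch is already a v-cover.
For generically finite morphisms this shows that our hyperdescent theorem is optimal.
Proper descent and fpqc descent both fail, although pro\'etale sheaves of sets do descend along every fpqc cover of a quasi-excellent scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}

Let $X$ be a qcqs scheme.
Its hypercomplete pro\'etale $\infty$-topos $X_{\proet}^{\hyp}$ \cite{BS} is determined by one condensed category, the \emph{Galois category} $\Gal(X)$ \cite{BGH,Wo}.
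Inverting all morphisms of $\Gal(X)$ gives the \emph{condensed homotopy type} $\Picond(X)$, studied by Haine--Holzschuh--Lara--Mair--Martini--Wolf.
One of their main theorems says that these invariants satisfy hyperdescent for integral surjections \cite[Theorem 1.3]{HHLMMW}.

\'Etale sheaves satisfy much more.
They descend along every v-cover \cite{Ry,HS}, and so along proper surjections and faithfully flat morphisms.
The purpose of this article is to find out how much of this is true for pro\'etale sheaves.

The known methods do not apply.
The arguments for \'etale sheaves use proper base change, which is false for pro\'etale sheaves \cite[\S7.1]{HHLMMW}.
The proof of integral descent uses that $\Gal$ preserves pullbacks along integral morphisms, and among finitely presented morphisms only the quasi-finite ones have this property \cite[\S6.2]{HHLMMW}.
We instead write each level of the nerve of $\Gal(X)$ as a colimit of sets of ring-valued points of $X$.
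Sets of points preserve all pullbacks, and descent becomes a question about certain categories of rings.

\subsection{Results about hyperdescent}

An \emph{aic local domain} (for `absolutely integrally closed') is a normal local domain with algebraically closed fraction field.
We call a morphism $Y\to X$ a \emph{pro-qfh cover} if every map $\Spec(A)\to X$ from an aic local domain lifts to $Y$ after replacing $A$ by an ultrapower.
Equivalently, $Y$ is a cofiltered limit, with affine transition maps, of finitely presented $X$-schemes to which every such map lifts.

\begin{theorem}[pro-qfh hyperdescent, Theorem \ref{thm:hyperdescent}]\label{intro:hyperdescent}
Let $X_\bullet\to X$ be a pro-qfh hypercover of qcqs schemes.
Then the natural maps
\[
\colim_{\Delta^{\op}}\Gal(X_\bullet)\to\Gal(X),\quad
\colim_{\Delta^{\op}}\Picond(X_\bullet)\to\Picond(X),\quad
X_{\proet}^{\hyp}\to\lim_{\Delta}\,(X_\bullet)_{\proet}^{\hyp}
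\]
are equivalences.
\end{theorem}

Integral surjections are pro-qfh covers, so this contains \cite[Theorem 1.3]{HHLMMW}, with an independent proof.
Further pro-qfh covers are weakly \'etale, fppf and regular surjections, the projection $X_K\to X$ for any field extension $K/k$, and faithfully flat morphisms from noetherian schemes to quasi-excellent schemes whose closed points have perfect residue fields (Proposition \ref{prop:examples}).
For instance, $\Picond(\mathbf{P}^1_{\overline{\QQ}})$ can be recovered by descent from $\CC$, although it differs from $\Picond(\mathbf{P}^1_{\CC})$ \cite[\S7.1]{HHLMMW}.

\subsection{Results about the limits of descent}

For sheaves of sets we find a necessary and sufficient condition, with no finiteness hypotheses.
We call $Y\to X$ a \emph{strong v-cover} if for every map $\Spec(A)\to X$ from an aic local domain there is a v-cover $\Spec(B)\to\Spec(A)$, with $B$ again an aic local domain, such that $\Spec(B)\to X$ lifts to $Y$.

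\begin{theorem}[classification, Theorem \ref{thm:classification}]\label{intro:classification}
For a morphism $f\colon Y\to X$ of qcqs schemes, the following are equivalent.
\begin{enumerate}
\item The morphism $f$ is a strong v-cover.
\item The morphism $f$ is of universal effective descent for pro\'etale sheaves of sets.
\item The morphism $f$ is of universal descent for the condensed fundamental groupoid $\Pione=\tau_{\leq1}\Picond$.
\end{enumerate}
\end{theorem}

The next theorem shows that Theorem \ref{intro:hyperdescent} is optimal in two situations, and answers the questions of proper and flat descent.

\begin{theorem}[\S\ref{sec:consequences}]\label{intro:consequences}
Let $f\colon Y\to X$ be a morphism of qcqs schemes.
\begin{enumerate}
\item Suppose that all residue field extensions of $f$ over the generic points of $X$ are algebraic, or that $X$ is noetherian of dimension at most $1$.
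Then $f$ is of universal descent for any one of $\Gal$, $(-)_{\proet}^{\hyp}$, $\Picond$ if and only if it is a pro-qfh cover.
\item The blowup of the origin in $\Aff^2_{\CC}$ is not of descent for pro\'etale sheaves of sets, nor for $\Picond$.
So proper descent, h-descent, v-descent and arc-descent all fail.
\item If $X$ is quasi-excellent and $f$ is faithfully flat, then $f$ is a strong v-cover.
\item There is a noetherian local $\QQ$-algebra $R$ for which $\Spec(\widehat R)\to\Spec(R)$ is not a strong v-cover.
So fpqc descent fails for pro\'etale sheaves of sets and for $\Picond$.
\end{enumerate}
\end{theorem}

Outside the cases in (1), we do not determine the morphisms of universal descent for sheaves of \emph{anima}.
They include the pro-qfh covers, and we show that they form a proper subclass of the strong v-covers (Proposition \ref{prop:anima}).
We leave open whether they are all pro-qfh covers.

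\subsection{Related work}

The closest earlier results are integral hyperdescent \cite{HHLMMW} and van Dobben de Bruyn's theorem that $\Gal$ is a pro\'etale hypercosheaf \cite[Theorem 4]{vDdB}.
Together they account for finitely presented qfh covers.
The new point of Theorem \ref{intro:hyperdescent} is the passage to arbitrary limits.
Stronger descent theorems hold for smaller classes of sheaves: see \cite{Ry,BM,HS} for \'etale sheaves and \cite[Proposition 3.12]{La} for geometric covers.

Several of our tools have antecedents.
Gabber--Kelly identified the aic local domains as the local rings of the qfh topology \cite{GK}.
Contracting a category of structures by a functorial joint embedding is an idea from model theory; compare \cite{CCY}, and see \cite{Ha} for the link between model theory and condensed classifying anima.
The relation between submersions and integral closure of ideals is well known \cite{Br}.
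Our use of Chevalley's lemma follows Hochster's treatment of solid closure \cite{Ho}.
The construction in \S\ref{subsec:cocycle} was suggested by the schematic Warsaw circle of \cite[\S4.2]{HHLMMW}.
Proposition \ref{prop:blowup} uses the quotient of a product by a direct sum in the same way as \cite[\S7.1]{HHLMMW}.

\subsection{Linear overview}

In \S\ref{sec:preliminaries} we collect what we need about Galois categories and valuations.
In \S\ref{sec:hyperdescent} we describe the nerve of the Galois category and prove Theorem \ref{intro:hyperdescent}.
Theorem \ref{intro:classification} is proved in \S\ref{sec:classification} and Theorem \ref{intro:consequences} in \S\ref{sec:consequences}.

\subsection{Conventions}

All schemes are qcqs.
We use the first of the two set-theoretic conventions of \cite[\S2.5]{HHLMMW}: for fixed inaccessible cardinals $\delta<\epsilon$, rings, schemes and profinite sets are $\delta$-small and sheaves take $\epsilon$-small values.
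We write $\Ani$ for the $\infty$-category of anima, $\Cat_1\subset\Cat_\infty$ for the full subcategory of ordinary categories, and $\B\colon\Cat_\infty\to\Ani$ for the classifying anima.

A morphism is \emph{of descent} for a covariant (resp.\ contravariant) functor $F$ on schemes if $F$ takes its augmented \v Cech nerve to a colimit (resp.\ limit) diagram.
For $\Pione$, the colimit is taken in $1$-truncated condensed anima.
A morphism is \emph{of universal descent} if all of its base changes are of descent.
If a composite $Z\to Y\to X$ is of universal descent for $F$, then so is $Y\to X$ \cite[Lemma 3.1.2]{LZ}.

A \emph{ring over $X$} is a ring $A$ with a morphism $\Spec(A)\to X$.
Given $Y\to X$, we say that $A$ \emph{lifts to $Y$} if this morphism factors through $Y$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Recollection on Galois categories}

\begin{recollection}\label{rec:Gal}
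Write $\Pt(X)$ for the category of points of the \'etale topos of $X$.
Its objects are the geometric points of $X$, and an arrow $\bar x\to\bar y$ is an $X$-morphism $\Spec(\Ocal^{\sh}_{\bar y})\to\Spec(\Ocal^{\sh}_{\bar x})$.
We use the following equivalences, all natural in $X$.
See \cite[\S\S2.3, 3.1, 3.3]{HHLMMW} and \cite{Wo}.
\begin{enumerate}
\item For every set $M$, we have $\Gal(X)(\beta M)\simeq\Pt(X)^M$, where $\beta M$ is the \v Cech--Stone compactification.
\item For every extremally disconnected profinite set $S$, we have $\Picond(X)(S)\simeq\B(\Gal(X)(S))$.
\item We have $X_{\proet}^{\hyp}\simeq\Fun^{\mathrm{cts}}(\Gal(X),\mathbf{Cond}(\Ani))$.
Sheaves of sets correspond to functors with values in condensed sets.
\item For every condensed anima $K$, we have $\Map(\Picond(X),K)\simeq\Map(1,\pi^*K)$.
Here $\pi^*\colon\Cond(\Ani)\to X_{\proet}^{\hyp}$ is the pullback functor of a geometric morphism.
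\end{enumerate}
\end{recollection}

\begin{observation}\label{obs:pointwise}
Let $X_\bullet\to X$ be an augmented simplicial scheme.
Suppose that $\Pt(X_\bullet)^M\to\Pt(X)^M$ is a colimit diagram in $\Cat_\infty$ for every set $M$.
Each extremally disconnected set $S$ is a retract of some $\beta M$, so $\Gal(X_\bullet)(S)\to\Gal(X)(S)$ is a colimit diagram as well.
Hence $\Gal(X)$ is the colimit of $\Gal(X_\bullet)$ in $\Cond(\Cat_\infty)$.
This implies descent for $(-)_{\proet}^{\hyp}$ by (3), which implies descent for $\Picond$ by (4).

If the hypothesis holds in $\Cat_1$ instead, then (3) and (2) give descent for pro\'etale sheaves of sets and for $\Pione$.
\end{observation}

To disprove descent we may ignore the condensed structure.

\begin{lemma}\label{lem:torsors}
For an abelian group $\Gamma$, let $T_\Gamma(X)=\Map(\B\Pt(X),\B\Gamma)$ be the groupoid of functors from $\Pt(X)$ to $\Gamma$-torsors.
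A morphism of descent for pro\'etale sheaves of sets, or for $\Pione$, is of descent for $T_\Gamma$.
\end{lemma}

\begin{proof}
Evaluation at the point $\Cond(\Ani)\to\Ani$ has the right adjoint $K\mapsto(S\mapsto\prod_{s\in S}K)$.
It takes $\B\Gamma$ to $\B G$, where $G(S)=\prod_{s\in S}\Gamma$.
Therefore
\[
T_\Gamma(X)\simeq\Map(\Pione(X),\B G)\simeq\Map(1,\B\pi^*G).
\]
The first equivalence proves the claim for $\Pione$.
The last term is the groupoid of $\pi^*G$-torsors in pro\'etale sheaves of sets.
Pullback functors preserve finite limits and colimits, so descent for sheaves implies descent for torsors.
\end{proof}

\subsection{Recollection on valuations}

Fields count as valuation rings.
A valuation ring $V$ \emph{dominates} a local domain $A$ if we are given an injective local homomorphism $A\to V$.
When $A$ is a valuation ring too, we call $V$ an \emph{extension} of $A$.
A morphism $Y\to X$ is a \emph{v-cover} if every valuation ring over $X$ has an extension that lifts to $Y$.
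Integral surjections and faithfully flat morphisms are v-covers \cite{Ry}.
We use the same word for the corresponding ring maps.

\begin{recollection}\label{rec:valuations}
Let $A$ be a local domain.
We use the following standard facts.
\begin{enumerate}
\item Two extensions of a valuation ring $V$ have a common extension over $V$, which we may take to have algebraically closed fraction field.
\item Every finite chain of primes of $A$ lifts to a valuation ring of $\Frac(A)$ dominating $A$.
For every map $A\to V'$ to a valuation ring, there are a valuation ring $V$ of $\Frac(A)$ dominating $A$ and primes $\pf\supseteq\qf$ of $V$ such that $V'$ and $V_\pf/\qf$ have a common extension over $A$.
Both statements follow by composing valuations.
\item An element $b$ of a ring $R$ is integral over an ideal $J$ if and only if $b\in JV$ for every map $R\to V$ to a valuation ring.
If $R$ is a local domain, it suffices to test the valuation rings of $\Frac(R)$ dominating $R$.
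If $R$ is also noetherian, the noetherian ones among these suffice \cite[\S6.8]{HuS}.
\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:aic}
A local domain is aic if and only if every monic polynomial over it splits.
So aic local domains are strictly henselian with algebraically closed residue field.
They are stable under localization at a prime, quotient by a prime, and ultraproducts.
In particular, for such a ring $A$ the category $\Pt(\Spec(A))$ is the poset of primes of $A$, ordered by reverse inclusion.

Let $R$ be a local domain that is normal or henselian.
We write $R^+$ for the localization, at some maximal ideal, of the integral closure of $R$ in an algebraic closure of $\Frac(R)$.
This is an aic local domain.
In the henselian case there is only one maximal ideal, and in the normal case all of them are conjugate.
Hence every valuation ring dominating $R$ has an extension dominating $R^+$.
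By Recollection \ref{rec:valuations}, the map $R\to R^+$ is a v-cover.
\end{recollection}

\section{Pro-qfh hyperdescent}\label{sec:hyperdescent}

In \S\ref{subsec:flags} we compute the effect of an arbitrary \v Cech nerve on each level of the nerve of the Galois category.
We then give examples of pro-qfh covers (\S\ref{subsec:covers}) and prove hyperdescent (\S\ref{subsec:proof}).

\subsection{The nerve of the Galois category via flags}\label{subsec:flags}

Write $\N_n(X)=\Map([n],\Pt(X))$ for the groupoid of chains $\bar x_0\to\dots\to\bar x_n$.

\begin{definition}
An \emph{$n$-flag} is an aic local domain $A$ together with primes
\[
\mf_A=\pf_0\supseteq\pf_1\supseteq\dots\supseteq\pf_n=0.
\]
A morphism of $n$-flags $(A,\pf_\bullet)\to(B,\qf_\bullet)$ is a ring map under which each $\qf_i$ contracts to $\pf_i$.
Write $\Fcal_n$ for the category of $n$-flags and $\Fcal_n(X)$ for the category of $n$-flags over $X$.
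\end{definition}

The primes of a flag form a chain in $\Pt(\Spec(A))$.
Taking its image in $\Pt(X)$ defines a functor $\Fcal_n(X)\to\N_n(X)$, natural in $X$.

\begin{lemma}\label{lem:initial}
The fiber of $\Fcal_n(X)\to\N_n(X)$ over any chain $\sigma$ has an initial object $A_\sigma$.
\end{lemma}

\begin{proof}
Let $\Ocal_0\to\dots\to\Ocal_n$ be the strict local rings of $\sigma$.
An object of the fiber is a flag $(B,\qf_\bullet)$ with compatible local homomorphisms $\Ocal_i\to B_{\qf_i}$.

Let $\Omega$ be the perfect closure of the residue field of $\Ocal_n$, and let $A_i$ be the integral closure in $\Omega$ of the image of $\Ocal_i$.
The field $\Omega$ is algebraically closed and algebraic over this image, and $\Ocal_i$ is henselian.
So $A_i$ is an aic local domain with fraction field $\Omega$.
Put $A_\sigma=A_0$ and $\pf_i=A_0\cap\mf_{A_i}$.
The ring $(A_0)_{\pf_i}$ is strictly henselian, lies over $X$, and is dominated by $A_i$.
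It therefore contains the image of $\Ocal_i$, and being normal it equals $A_i$.
Thus $A_\sigma$ is an object of the fiber.

For any other object $B$, the local map $\Ocal_n\to\Frac(B)$ extends uniquely to $\Omega\to\Frac(B)$.
This map sends $A_i$ into the normal ring $B_{\qf_i}$.
It does so locally, because $A_i$ is integral over $\Ocal_i$.
Its restriction to $A_0$ is the unique morphism $A_\sigma\to B$ in the fiber.
\end{proof}

\begin{notation}\label{ntn:Q}
Let $f\colon Y\to X$ be a morphism with \v Cech nerve $Y_\bullet$.
For a set $M$, put
\[
Q_n(M)=\colim_{[k]\in\Delta^{\op}}\N_n(Y_k)^M .
\]
We write $Q_n$ when $M$ is a point, so that $|Q_\bullet|\simeq\colim\B\Pt(Y_\bullet)$.
Let $\Scal_n\subset\Fcal_n(X)$ be the full subcategory of flags that lift to $Y$.
The lift is not part of the data.
For $\sigma\in\N_n(X)$, let $\Scal_\sigma$ be the category of flags under $A_\sigma$ that lift to $Y$.
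\end{notation}

\begin{proposition}\label{prop:fibers}
There is an equivalence $Q_n(M)\simeq\B(\Scal_n^M)$ over $\N_n(X)^M$.
Hence the fiber of $Q_n(M)\to\N_n(X)^M$ over $(\sigma_m)_{m\in M}$ is $\B(\prod_{m}\Scal_{\sigma_m})$.
\end{proposition}

\begin{proof}
For a functor to a groupoid, $\B$ commutes with taking fibers.
By Lemma \ref{lem:initial}, for every scheme $Z$ the fibers of $\Fcal_n(Z)^M\to\N_n(Z)^M$ have initial objects.
We obtain equivalences
\[
\N_n(Z)^M\simeq\B(\Fcal_n(Z)^M)\simeq\colim_{(A_m)\in\Fcal_n^M}\ \prod_{m\in M}Z(A_m),
\]
natural in $Z$.
Take $Z=Y_k$ and exchange the two colimits.
The simplicial set $\prod_mY_\bullet(A_m)$ is the \v Cech nerve of the map of sets $\prod_mY(A_m)\to\prod_mX(A_m)$, so its realization is the image of this map.
The category of elements of the functor given by these images is $\Scal_n^M$.
\end{proof}

\begin{observation}\label{obs:faces}
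In particular, $\pi_0Q_n$ is the set of components of $\Scal_n$.
The class of a flag is the image of the chain in $Y$ determined by any of its lifts.
So the $i$-th face map of $\pi_0Q_\bullet$ omits $\pf_i$, replacing $A$ by $A_{\pf_1}$ if $i=0$ and by $A/\pf_{n-1}$ if $i=n$.
\end{observation}

\begin{corollary}\label{cor:ultrapower}
Fix $n$.
Suppose that for every $\sigma\in\N_n(X)$, some ultrapower of $A_\sigma$ lifts to $Y$.
Then $Q_n(M)\to\N_n(X)^M$ is an equivalence for every set $M$.
\end{corollary}

\begin{proof}
Let $A_\sigma^{\Ucal}$ be an ultrapower that lifts to $Y$.
Taking ultrapowers of a ring and of its primes is an endofunctor of $\Fcal_n$.
For $B\in\Scal_\sigma$ we thus have a natural zigzag
\[
B\longrightarrow B^{\Ucal}\longleftarrow A_\sigma^{\Ucal}
\]
in $\Scal_\sigma$.
It joins the identity functor to a constant functor.
Its shape is independent of $\sigma$, so every product of categories $\Scal_\sigma$ carries such a zigzag and has contractible classifying anima.
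Now apply Proposition \ref{prop:fibers}.
\end{proof}

\subsection{Pro-qfh covers}\label{subsec:covers}

\begin{definition}
A morphism $Y\to X$ is a \emph{pro-qfh cover} if every aic local domain over $X$ has an ultrapower that lifts to $Y$.
An augmented simplicial scheme $X_\bullet\to X$ is a \emph{pro-qfh hypercover} if $X_0\to X$ and all maps $X_n\to(\operatorname{cosk}_{n-1}X_\bullet)_n$ are pro-qfh covers, with coskeleta formed over $X$.
\end{definition}

Pro-qfh covers are stable under base change.
They are stable under composition because an ultrapower of an ultrapower is an ultrapower.

\begin{lemma}\label{lem:Los}
Let $A$ be a local ring and $Y$ an $A$-scheme.
Some ultrapower of $A$ lifts to $Y$ if and only if every finitely presented $A$-scheme receiving a map from $Y$ has a section.
\end{lemma}

\begin{proof}
An ultrapower $A^{\Ucal}$ is local, so an $A^{\Ucal}$-point of a finitely presented $A$-scheme lies in an affine open.
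It is then a solution of finitely many equations, and almost all of its coordinates are $A$-points.

Conversely, write $Y=\lim_{i\in I}Y_i$ as a directed limit of finitely presented $A$-schemes with affine transition maps \cite[Tag 09MV]{Stacks}.
Choose a section of each $Y_i$, and an ultrafilter $\Ucal$ on $I$ containing every set $\{j\geq i\}$.
Fix $i_0$ and a finite affine open cover of $Y_{i_0}$.
For one member of this cover, almost all of the sections land in its preimages $\Spec(C_i)\subset Y_i$.
The maps $C_i\to A$ define an $A$-algebra map $\colim C_i\to A^{\Ucal}$.
\end{proof}

\begin{proposition}\label{prop:examples}
A surjective morphism $f\colon Y\to X$ is a pro-qfh cover in each of the following cases.
\begin{enumerate}
\item The morphism $f$ is integral, or weakly \'etale, or flat of finite presentation.
\item The morphism $f$ is a cofiltered limit of pro-qfh covers of $X$ with affine transition maps.
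\item The morphism $f$ is a v-cover and $X$ is noetherian of dimension at most $1$.
This includes every surjection onto the spectrum of a field.
\item The morphism $f$ is a regular morphism of noetherian schemes.
\item The morphism $f$ is flat, $Y$ is noetherian, and $X$ is quasi-excellent with perfect residue fields at its closed points.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here every aic local domain $A$ over $X$ lifts to $Y$.
To see this, assume $X=\Spec(A)$.
If $f$ is integral, the closure of a point of the generic fiber is the spectrum of a domain integral over $A$, and this domain is $A$.
If $f$ is weakly \'etale, the local ring at a point of the closed fiber is $A$ by Olivier's theorem \cite[Tag 092Z]{Stacks}.
An fppf cover is refined by a quasi-finite one \cite[IV, 17.16.2]{EGA}, and hence by a finite one because $A$ is henselian.

(2) A map from the limit to a finitely presented scheme factors through some stage, so Lemma \ref{lem:Los} applies.

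(3) By Lemma \ref{lem:initial} it suffices to treat $A=A_\sigma$ for $\sigma\in\N_1(X)$.
This ring is $R^+$ for a henselian noetherian local domain $R$ of dimension at most $1$, so it is a valuation ring.
Thus some extension $W$ of $A$ lifts to $Y$.
A finitely presented $A$-scheme with a $W$-point has an $A$-point.
This is the Nullstellensatz if $A$ is a field, and otherwise the model completeness of nontrivially valued algebraically closed fields \cite{Ro}.
Apply Lemma \ref{lem:Los}.

For (4) and (5), note that every local ring over $X$ is an algebra over $R=\Ocal_{X,x}$ for some closed point $x$.
Let $y$ be a generic point of the fiber over $x$.
It suffices to show that $R\to\Ocal_{Y,y}$ is a pro-qfh cover.

(4) By Popescu's theorem \cite[Tag 07GC]{Stacks}, the ring $\Ocal_{Y,y}$ is a filtered colimit of smooth $R$-algebras.
These are faithfully flat, so (1) and (2) apply.

(5) Let $C$ be the completion of $\Ocal_{Y,y}$, with residue field $k_C$.
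Choose a complete noetherian local flat $R$-algebra $R_1$ with $R_1/\mf_RR_1=k_C$.
Since $k_C$ is separable over the residue field of $R$, the map $R\to R_1$ is formally smooth \cite[$0_{\mathrm{IV}}$, 19.7.1--2]{EGA}.
So the identity of $k_C$ lifts to a local $R$-algebra map $R_1\to C$.
This map is finite because $C/\mf_RC$ is artinian, and flat by the fiberwise criterion.
A formally smooth local map of noetherian local rings with quasi-excellent source is regular \cite{An}.
Hence $R\to R_1\to C$ is a pro-qfh cover by (4) and (1).
It factors through $\Ocal_{Y,y}$.
\end{proof}

\subsection{Proof of hyperdescent}\label{subsec:proof}

\begin{theorem}\label{thm:hyperdescent}
The functors $\Gal$ and $\Picond$ take pro-qfh hypercovers to colimit diagrams, and $(-)_{\proet}^{\hyp}$ takes them to limit diagrams.
\end{theorem}

\begin{proof}
Fix $n$, a set $M$, and a truncated anima $K$.
By Corollary \ref{cor:ultrapower}, the presheaf $Z\mapsto\Map(\N_n(Z)^M,K)$ satisfies \v Cech descent for every pro-qfh cover.
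So it is a sheaf for the topology generated by these covers.
A truncated sheaf is hypercomplete, and so satisfies descent for hypercovers \cite[\S\S6.5.2--6.5.3]{HTT}.

Let $X_\bullet\to X$ be a pro-qfh hypercover.
We have shown that
\[
\colim_{\Delta^{\op}}\N_n(X_\bullet)^M\longrightarrow\N_n(X)^M
\]
induces an equivalence on maps into every truncated anima.
It is therefore an equivalence.
The nerve $\Cat_\infty\to\Fun(\Delta^{\op},\Ani)$ is fully faithful, so $\Pt(X_\bullet)^M\to\Pt(X)^M$ is a colimit diagram in $\Cat_\infty$.
Observation \ref{obs:pointwise} finishes the proof.
\end{proof}

\section{Universal descent for pro\'etale sheaves of sets}\label{sec:classification}

\begin{definition}
A morphism $Y\to X$ is a \emph{strong v-cover} if for every aic local domain $A$ over $X$ there is a v-cover $A\to B$ such that $B$ is an aic local domain that lifts to $Y$.
\end{definition}

Strong v-covers are stable under base change and composition.
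Taking $A$ to be a valuation ring shows that they are v-covers.
Pro-qfh covers are strong v-covers, since for any map $A\to V$ to a valuation ring, $V^{\Ucal}$ is an extension of $V$ receiving $A^{\Ucal}$.
This section proves the following.

\begin{theorem}\label{thm:classification}
For a morphism $f\colon Y\to X$, the following are equivalent.
\begin{enumerate}
\item The morphism $f$ is a strong v-cover.
\item The morphism $f$ is of universal descent for pro\'etale sheaves of sets.
\item The morphism $f$ is of universal descent for $\Pione$.
\item The morphism $f$ is of universal descent for the functor $T_{\ZZ}$ of Lemma \ref{lem:torsors}.
\end{enumerate}
\end{theorem}

\subsection{Strong v-covers and integral closure}

\begin{definition}
A \emph{test} of a ring $A$ is a tuple $(b;a_1,\dots,a_m)$ in $A$ such that $b$ is not integral over the ideal $(a_1,\dots,a_m)$.
An $A$-algebra $B$ \emph{passes} the test if the image of the tuple is a test of $B$.
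\end{definition}

By Recollection \ref{rec:valuations}(3), a v-cover of $A$ passes every test of $A$.
For our rings the converse holds.

\begin{lemma}\label{lem:criterion}
For a ring map $A\to B$ between aic local domains, the following are equivalent.
\begin{enumerate}
\item The map $A\to B$ is a v-cover.
\item The ring $B$ passes every test of $A$.
\item The map $A\to B$ is injective and local, and every valuation ring of $\Frac(A)$ dominating $A$ extends to a valuation ring of $\Frac(B)$ dominating $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have seen that (1) implies (2), and (3) implies (1) by Recollection \ref{rec:valuations}.
Assume (2).
The tests $(b;0)$ for $b\neq0$ and $(1;a)$ for $a\in\mf_A$ show that $A\to B$ is injective and local.

Let $V\subset\Frac(A)$ dominate $A$, and take finitely many $u_i\in V$ and $w_j\in\mf_V$.
The ring $A[u_i,w_j]/(\mf_A,w_j)$ is nonzero and of finite type over the algebraically closed field $A/\mf_A$.
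So there are $\lambda_i\in A$ such that the elements $u_i-\lambda_i$ and $w_j$ generate a proper ideal of $A[u_i,w_j]$.
Choose $b\neq0$ in $A$ clearing their denominators.
A valuation ring centered on a prime containing this ideal shows that
\[
\bigl(b;\ b(u_i-\lambda_i),\ bw_j\bigr)
\]
is a test of $A$.
Since $B$ passes it, some valuation ring $W$ of $\Frac(B)$ dominating $B$ has all $u_i-\lambda_i$ and $w_j$ in $\mf_W$.
In particular $u_i\in W$ and $w_j\in\mf_W$.

The valuation rings of $\Frac(B)$ dominating $B$ form a compact space in the constructible topology, and these conditions are closed.
So one such $W$ satisfies $V\subset W$ and $\mf_V\subset\mf_W$.
\end{proof}

\begin{lemma}\label{lem:compactness}
Let $R$ be a ring, $Y$ an $R$-scheme, and $A$ an $R$-algebra that is an aic local domain.
Suppose that for every finite set $P$ of tests of $A$, and every finitely generated $R$-subalgebra $A_0\subset A$ containing their entries, some $A_0$-algebra is an aic local domain, lifts to $Y$, and passes the tests in $P$.
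Then there is a v-cover $A\to B$ by an aic local domain that lifts to $Y$.
\end{lemma}

\begin{proof}
The pairs $\lambda=(P,A_0)$ form a directed set.
Choose a ring $B_\lambda$ as in the statement for each of them.
Let $B$ be their ultraproduct along an ultrafilter containing every set $\{\mu\geq\lambda\}$.
Then $B$ is an aic local domain and an $A$-algebra.
Almost all $\Spec(B_\lambda)$ map into one affine open of $Y$, so $B$ lifts to $Y$.
An equation of integral dependence over a finitely generated ideal of $B$ gives such an equation in almost all $B_\lambda$.
So $B$ passes every test of $A$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Descent along strong v-covers}

\begin{proposition}\label{prop:sufficiency}
Let $Y\to X$ be a strong v-cover.
Then $\Pt(Y_\bullet)^M\to\Pt(X)^M$ is a colimit diagram in $\Cat_1$ for every set $M$.
\end{proposition}

\begin{proof}
We first show that $Q_n(M)\to\N_n(X)^M$ is an equivalence for $n=0$, has connected fibers for $n=1$, and has nonempty fibers for $n=2$.
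Let $\sigma\in\N_n(X)$.

If $n=0$, then $A_\sigma$ is an algebraically closed field over which the fiber of $Y$ is nonempty.
By the Nullstellensatz and Lemma \ref{lem:Los}, an ultrapower of $A_\sigma$ lifts to $Y$.
So Corollary \ref{cor:ultrapower} applies.

If $n=1$, choose a v-cover $A_\sigma\to B_\sigma$ by an aic local domain that lifts to $Y$.
By Lemma \ref{lem:criterion}, it is an object of $\Scal_\sigma$.
Given $B\in\Scal_\sigma$, choose a valuation ring $W$ dominating $B$.
By the same lemma, $W\cap\Frac(A_\sigma)$ extends to a valuation ring $W'$ dominating $B_\sigma$.
A common extension $W''$ of $W$ and $W'$ with algebraically closed fraction field gives a zigzag $B\to W''\leftarrow B_\sigma$ in $\Scal_\sigma$.
Its shape is fixed, so every product of categories $\Scal_\sigma$ is connected.
Apply Proposition \ref{prop:fibers}.

If $n=2$, map $A_\sigma$ to a flag whose ring is a valuation ring.
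This ring has an extension with algebraically closed fraction field that lifts to $Y$, and its primes lift to the extension.
So $\Scal_\sigma$ is nonempty.

Now let $\mathcal{D}$ be an ordinary category, with nerve $D_n=\Map([n],\mathcal{D})$.
We must show that
\[
\Map(\N_\bullet(X)^M,D_\bullet)\longrightarrow\Map(Q_\bullet(M),D_\bullet)
\]
is an equivalence.
By induction over skeleta, it suffices to show that the $n$-th relative latching map of $Q_\bullet(M)\to\N_\bullet(X)^M$ is left orthogonal to the $n$-th matching map of $D_\bullet$, for every $n$.
For $n=0$ the latching map is an equivalence.
For $n=1$ it is therefore $Q_1(M)\to\N_1(X)^M$, which has connected fibers, while the fibers of the matching map are sets.
For $n=2$ the latching map is surjective on components and the matching map is a monomorphism.
For $n\geq3$ the matching map is an equivalence.
\end{proof}

\subsection{A cocycle on valuations}\label{subsec:cocycle}

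For the converse we need descent data that are not effective.
We construct a local domain whose space of valuations contains an infinite chain of lines converging to a limit point.
Each line enforces one of finitely many given tests, in rotation.
A connected family of valuations that meets both the chain and its limit must cross almost all of the lines, and so passes all of the tests.

\begin{proposition}\label{prop:cocycle}
Let $A$ be an aic local domain and $P$ a nonempty finite set of tests of $A$.
There are an aic local domain $A'$ over $A$ and an integer $c(V)$ for each map $A'\to V$ to a valuation ring, with the following properties.
\begin{enumerate}
\item We have $c(V)=c(W)$ for every extension $W$ of $V$.
\item We have $c(V)=c(V/\pf)+c(V_\pf)$ for every prime $\pf$ of $V$.
\item The function $c$ takes both values $0$ and $1$ on valuation rings dominating $A'$.
\item Let $B$ be an aic local domain over $A'$.
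If $c$ is not constant on valuation rings dominating $B$, then $B$ passes every test in $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(b_j;a_{j1},a_{j2},\dots)$, for $j\geq1$, run through $P$ periodically.

\emph{Step 1: the ring.}
Let $\varpi$ be a variable.
Put $R=A[\varpi]_{(\mf_A,\varpi)}$, a normal local domain, and let $F$ be its fraction field.
For each $j$ there is a valuation ring $V_j$ of $F$ dominating $R$ with
\[
a_{jl}/(\varpi b_j)\in\mf_{V_j}\quad\text{for all }l.
\]
Indeed, take a valuation ring $V$ of $\Frac(A)$ dominating $A$ with all $a_{jl}/b_j\in\mf_V$.
Its Gauss extension to $F$ has residue field $(V/\mf_V)(\varpi)$, and we compose it with the $\varpi$-adic valuation of this field.

Let $\Lambda=F[y_1,y_2,\dots]$.
Define $F$-algebra maps $e_j\colon\Lambda\to F$ for $0\leq j\leq\infty$, and $\ell_j\colon\Lambda\to F[y]$ for $1\leq j<\infty$, by
\[
e_j(y_i)=\begin{cases}0&i\leq j\\1&i>j,\end{cases}
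\qquad\qquad
\ell_j(y_i)=\begin{cases}0&i<j\\y&i=j\\1&i>j.\end{cases}
\]
Thus $\ell_j$ specializes to $e_{j-1}$ at $y=1$ and to $e_j$ at $y=0$.
Put
\[
D=\{g\in\Lambda\mid e_j(g)\in R\text{ and }\ell_j(g)\in V_j+\mf_{V_j}[y]\text{ for all }j\}.
\]
The ring $V_j+\mf_{V_j}[y]$ is integrally closed in $F[y]$: an integral element lies in $V_j[y]$, and its reduction is algebraic over $V_j/\mf_{V_j}$, hence constant.
So $D$ is integrally closed in $\Lambda$, and is a normal domain containing $R$.

For $g\in D$, the elements $e_{j-1}(g)$ and $e_j(g)$ are congruent modulo $R\cap\mf_{V_j}=\mf_R$.
Also $e_\infty(g)=e_j(g)$ for large $j$.
Hence the maximal ideal $\nf=D\cap e_j^{-1}(\mf_R)$ is the same for all $0\leq j\leq\infty$.
We set $A'=(D_\nf)^+$.

The ring $D$ contains $\varpi y_j$, so $y_j\in D[1/\varpi]$.
We also have
\begin{align}
y_i(1-y_j)&\in aD &&\text{for $i<j$ and $0\neq a\in R$,}\tag{a}\\
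y_j(1-y_j)\,a_{jl}&\in\varpi b_jD &&\text{for all $j$ and $l$.}\tag{b}
\end{align}
For (a), every one of the maps $e_k$ and $\ell_k$ kills $y_i(1-y_j)$.
For (b), all of them except $\ell_j$ kill $y_j(1-y_j)$, and for $\ell_j$ we use the choice of $V_j$.

\emph{Step 2: the function.}
We define $c$ for every map $D\to V$ to a valuation ring.
If $\varpi$ is zero or a unit in $V$, put $c(V)=0$.
Otherwise call $z\in V[1/\varpi]$ \emph{small} if $z^n\in\varpi V$ for some $n\geq1$.
Small elements lie in $\mf_V$.
Put $c(V)=1$ if every $y_j$ is small, and $c(V)=0$ if not.

Property (1) is clear.
For (2) we may assume that $\varpi$ is a nonzero nonunit of $V$.
If $\varpi\in\pf$, then $c(V/\pf)=0$, and $c(V)=c(V_\pf)$ because $\varpi^2V_\pf\subset\varpi V\subset\varpi V_\pf$.
If $\varpi\notin\pf$, then $c(V_\pf)=0$, and $c(V)=c(V/\pf)$ because $\pf$ is an ideal of $V[1/\varpi]$ contained in $\varpi V$.

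For (3), consider the two maps $D_\nf\to R\to V_1$ given by $e_0$ and $e_\infty$.
They send every $y_j$ to $1$ and to $0$ respectively, so they have $c=0$ and $c=1$.
By Recollection \ref{rec:valuations}(2), each agrees up to extension with $V_\pf/\qf$ for some $V$ dominating $D_\nf$.
Here $\varpi\in\pf\smallsetminus\qf$, so $c(V)=c(V_\pf/\qf)$ by the previous paragraph.
Finally, $V$ has an extension dominating $A'$ by Recollection \ref{rec:aic}.

\emph{Step 3: proof of (4).}
Let $V$ and $V'$ dominate $B$, with $c(V)=1$ and $c(V')=0$.
Then $\varpi$ is a nonzero nonunit of $B$, so the $y_j$ have images in $\Frac(B)$.
All $y_j$ lie in $\mf_V$, and some $y_i$ is not small for $V'$.
Writing $|\cdot|$ for the valuation of $V'$, we have $|y_i|^2>|\varpi|$.
For $j>i$, relation (a) gives $|y_i(1-y_j)|\leq|\varpi|$, and so $|1-y_j|^2<|\varpi|$.
Thus
\[
y_j\in\mf_V\quad\text{and}\quad1-y_j\in\mf_{V'}\qquad\text{for all }j>i.
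\]
In particular these $y_j$ differ from $0$ and $1$ in $\Frac(B)$.

Fix $j>i$.
By (a), the nonzero element $y_j(1-y_{j+1})$ lies in $b_jB$, so $b_j\neq0$ in $B$.
Put $u=y_j/(1-y_j)$.
Since $u\in\mf_V$ and $u^{-1}\in\mf_{V'}$, neither $u$ nor $u^{-1}$ lies in $B$.
As $B$ is normal and local, every polynomial over $B$ vanishing at $u$ therefore has all of its coefficients in $\mf_B$ \cite[Theorem 67]{Ka}.
That is, $B[u]/\mf_BB[u]$ is a polynomial ring in $u$ over the residue field of $B$.

Choose a valuation ring $W\supset B[u]$ centered on the prime $\mf_BB[u]$.
Then $u$ and $1+u$ are units of $W$, and hence so are $y_j$ and $1-y_j$.
Relation (b) gives $a_{jl}\in\varpi b_jW\subset b_j\mf_W$ for all $l$.
Since $b_j\neq0$, the element $b_j$ is not integral over the ideal of $B$ generated by the $a_{jl}$.
So $B$ passes the $j$-th test for every $j>i$, and these are all the tests in $P$.
\end{proof}

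\begin{proof}[Proof of Theorem \ref{thm:classification}]
Condition (1) implies (2) and (3) by Proposition \ref{prop:sufficiency} and Observation \ref{obs:pointwise}.
Each of (2) and (3) implies (4) by Lemma \ref{lem:torsors}.

Assume that (4) holds and (1) fails.
Apply Lemma \ref{lem:compactness} with $R=A$ to an aic local domain $A$ over $X$ for which the defining condition fails.
We obtain a finite set $P$ of tests of $A$, which we may take nonempty, such that no aic local domain over $A$ that lifts to $Y$ passes all of them.
Let $A'$ and $c$ be as in Proposition \ref{prop:cocycle}.
Choose valuation rings $W_0$ and $W_1$ of $\Frac(A')$ dominating $A'$ with $c(W_i)=i$.
Put
\[
X'=\Spec(A'),\qquad Y'=(Y\times_XX')\sqcup\Spec(W_0)\sqcup\Spec(W_1).
\]
Then $Y'\to X'$ is of descent for $T_{\ZZ}$, because a base change of $f$ factors through it.
Use Notation \ref{ntn:Q} for this morphism.
Since $\Pt(X')$ has an initial object, we get $\mathrm{H}^1(|Q_\bullet|,\ZZ)=0$.
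The group $\mathrm{H}^1(\pi_0Q_\bullet,\ZZ)$ injects into this one, so it vanishes too.

For $B\in\Scal_1$, the function $c$ is constant on valuation rings dominating $B$.
If $B$ lifts to $Y$, this is property (4) of Proposition \ref{prop:cocycle}.
If $B$ lifts to $\Spec(W_i)$, then all of these valuation rings are extensions of a single quotient of a localization of $W_i$, and we use property (1).
Morphisms of $1$-flags are injective and local, so $c$ defines a function on $\pi_0Q_1$.
Every $2$-flag maps to one whose ring is a valuation ring, so this function is a cocycle by property (2) and Observation \ref{obs:faces}.

Hence $c$ is a coboundary.
But $W_0$ and $W_1$ have the same faces in $\pi_0Q_0$: their fraction fields are equal, and their residue fields embed in one algebraically closed field over $A'/\mf_{A'}$.
So $c(W_0)=c(W_1)$, a contradiction.
\end{proof}

\section{Proper and flat descent}\label{sec:consequences}

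We now prove Theorem \ref{intro:consequences}, and then show that strong v-covers do not suffice for sheaves of anima.

\subsection{Optimality of pro-qfh descent}

\begin{corollary}\label{cor:optimal}
Let $f\colon Y\to X$ be a morphism.
Suppose that $\kappa(y)$ is algebraic over $\kappa(f(y))$ whenever $f(y)$ is a generic point of $X$, or that $X$ is noetherian of dimension at most $1$.
Then the following are equivalent.
\begin{enumerate}
\item The morphism $f$ is a pro-qfh cover.
\item The morphism $f$ is of universal descent for one, or for all, of $\Gal$, $(-)_{\proet}^{\hyp}$ and $\Picond$.
\item The morphism $f$ is a strong v-cover.
\end{enumerate}
Under the second hypothesis, they hold if and only if $f$ is a v-cover.
\end{corollary}

\begin{proof}
Condition (1) implies (2) by Theorem \ref{thm:hyperdescent}.
Descent for any of the three functors implies descent for $\Pione$, so (2) implies (3) by Theorem \ref{thm:classification}.
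Under the second hypothesis, Proposition \ref{prop:examples}(3) completes the proof.

Assume the first hypothesis and (3).
We show that every aic local domain $A$ over $X$ lifts to $Y$.
The ring $A$ is an algebra over $\Ocal/\pf$ for some strict local ring $\Ocal$ of $X$ and minimal prime $\pf$.
Since $A$ lifts along integral surjections, it is an algebra over $(\Ocal/\pf)^+$.
So we may assume that the generic point of $\Spec(A)$ maps to a generic point of $X$.

Let $A\to B$ be a v-cover by an aic local domain that lifts to an affine open $\Spec(C)$ of $Y$.
By hypothesis, the image of $C$ in $B$ is algebraic over $\Frac(A)$, so it lies in $\Frac(A)$.
If $b/a\in B$ with $a,b\in A$, then $b$ is integral over $aA$ by Lemma \ref{lem:criterion}, so $b/a\in A$.
Thus $C$ maps into $A$.
\end{proof}

Theorem \ref{thm:classification} finds a failure of descent only after a large base change.
For the simplest blowup no base change is needed.

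\begin{proposition}\label{prop:blowup}
The blowup $Y\to X=\Aff^2_{\CC}$ of the origin is not of descent for pro\'etale sheaves of sets, nor for $\Pione$.
\end{proposition}

\begin{proof}
Let $x,y$ be coordinates and let $E$ be the exceptional divisor.
For $n\geq1$, put
\[
g_n=\frac{y-nx+x^2}{y-nx}.
\]
Let $U_n\subset Y$ be the complement of the strict transforms of the curves $y=nx$ and $y=nx-x^2$.
Then $g_n$ is a unit on $U_n$ and equals $1$ on $U_n\cap E$.
Each point of $Y$ lies in all but finitely many $U_n$.
As a set, $Y\times_XY$ is the union of the diagonal and $E\times E$.
So the two pullbacks of $g_n$ agree on $(U_n\times_XU_n)_{\mathrm{red}}$, and the torsor of square roots of $g_n$ carries a descent datum.

Let $\Gamma=\prod_n\{\pm1\}\big/\bigoplus_n\{\pm1\}$.
To a geometric point of $Y$, attach the set of sequences of square roots of the $g_n$ at that point, defined for almost all $n$ and identified if they agree for almost all $n$.
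This is a functor from $\Pt(Y)$ to $\Gamma$-torsors with a descent datum, that is, an object of $\lim T_\Gamma(Y_\bullet)$.

Suppose that it comes from $T_\Gamma(X)$.
Let $L$ be the fraction field of the strict local ring of $X$ at the origin.
The absolute Galois group of $L$ fixes an arrow of $\Pt(X)$ from the origin to a geometric generic point.
It must therefore act trivially on the generic stalk.
But $g_n$ has order $-1$ along $y=nx$ and order $0$ along $y=mx$ for $m\neq n$, so the $g_n$ are independent in $L^\times/(L^\times)^2$.
Hence this Galois group surjects onto $\prod_n\{\pm1\}$, and acts transitively on a torsor under $\Gamma\neq1$.
This is a contradiction, and Lemma \ref{lem:torsors} applies.
\end{proof}

\subsection{Faithfully flat morphisms}

\begin{theorem}\label{thm:flat}
Every faithfully flat morphism $Y\to X$ to a quasi-excellent scheme is a strong v-cover.
\end{theorem}

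We first treat a complete local base.

\begin{lemma}\label{lem:flat}
Let $(R,\mf)$ be a complete noetherian local domain and $R\to C$ a flat local homomorphism.
Then there is a prime $\qf\subset C$ such that $C/\qf$ passes every test of $R$.
\end{lemma}

\begin{proof}
We may assume that $R$ is not a field.
Let $\Sigma\subset C$ be the set of elements
\[
g=b^n+c_1b^{n-1}+\dots+c_n,\qquad c_i\in J^iC,
\]
where $J\subset R$ is an ideal and $b\in R$ is not integral over $J$.
We need a prime disjoint from $\Sigma$, so we must show that no finite product of elements of $\Sigma$ is zero.
The ideal $I=\bigcap_k\mf^kC$ is proper.
It suffices to show that each such $g$ is a nonzerodivisor on $C/I$.

Choose a discrete valuation ring $V$ dominating $R$ with $b\notin JV$, and put $C_V=C\otimes_RV$.
In $C_V$ we have $g=b^n(1+\varepsilon)$ with $\varepsilon\in\mf_VC_V$.
Suppose that $gz\in I$ for some $z\in C$.
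The element $1+\varepsilon$ is a unit modulo each $\mf_V^k$, so $b^nz\in\mf_V^kC_V$ for all $k$.
Since $C_V$ is flat over $V$, it follows that $z\in\mf_V^kC_V$ for all $k$.

Put $\af_k=R\cap\mf_V^k$.
By flatness, $C/\af_kC\to C_V/\mf_V^kC_V$ is injective, so $z\in\af_kC$ for all $k$.
The ideals $\af_k$ decrease and have zero intersection.
As $R$ is complete, Chevalley's lemma says that each power of $\mf$ contains some $\af_k$.
Hence $z\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $A$ be an aic local domain over $X$.
We may assume that $X$ is affine, and we check the hypothesis of Lemma \ref{lem:compactness} for a pair $(P,A_0)$.
The normalization of $A_0$ is finite over $A_0$ and contained in $A$, so we may assume that $A_0$ is normal.
Let $R$ be the completed local ring of $A_0$ at $A_0\cap\mf_A$.
By quasi-excellence, $R$ is a normal domain.
The members of $P$ are tests of the uncompleted local ring, because it maps to $A$.
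By faithful flatness they are tests of $R$.

Let $C$ be a strict local ring of $Y\times_X\Spec(R)$ at a point of the closed fiber, and let $\qf$ be as in Lemma \ref{lem:flat}.
The aic local domain $(C/\qf)^+$ is an $A_0$-algebra that lifts to $Y$.
It is a v-cover of $C/\qf$, so it passes the tests in $P$.
\end{proof}

The hypothesis on $X$ cannot be weakened to noetherianity.

\begin{proposition}\label{prop:fpqc}
There is a noetherian normal local $\QQ$-algebra $R$ such that $\Spec(\widehat R)\to\Spec(R)$ is not a strong v-cover.
\end{proposition}

\begin{proof}
By a theorem of Heitmann \cite{He}, every complete noetherian local $\QQ$-algebra of depth at least $2$ is the completion of a noetherian local unique factorization domain.
Choose such a domain $(R,\mf)$ with $\widehat R=\CC[[x,y,z]]/(xy)$.

Suppose that $R^+\to B$ is a v-cover by an aic local domain that lifts to $\Spec(\widehat R)$.
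Then $R\to B$ is a v-cover.
One of $x$ and $y$ vanishes in $B$, say $x$.
Choose $b\in R$ with $b\equiv x$ modulo $\mf^2\widehat R$.
Then $b\in\mf^2B$, so $b$ is integral over $\mf^2$.
But under the map $\widehat R\to\CC[[x]]$ that kills $y$ and $z$, the element $b$ has order $1$, while $\mf^2$ generates the ideal $(x^2)$.
This is a contradiction.
\end{proof}

By Theorem \ref{thm:classification}, suitable base changes of this morphism are fpqc covers along which descent fails for pro\'etale sheaves of sets and for $\Pione$.
This completes the proof of Theorem \ref{intro:consequences}.

\subsection{Strong v-covers and sheaves of anima}

\begin{proposition}\label{prop:anima}
Let $X=\Spec(\CC[x,y,t])$, and let $H\subset X\times\Spec(\CC[s,s',u])$ be the hypersurface
\[
(x^2-sy)(y^2-s'x)=tu .
\]
Then $Y=H\sqcup\{t=0\}\to X$ is a strong v-cover that is not of universal descent for $\Picond$.
\end{proposition}

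\begin{proof}
\emph{Step 1: it is a strong v-cover.}
Let $A$ be an aic local domain over $X$, with fraction field $K$ and residue field $k$.
If $t=0$, or if one of $x,y$ divides the other, then $A$ lifts to $Y$.
So assume that $t\neq0$ and that $x,y$ are nonzero nonunits, and put $w=x/y$.
Regard $u$ as an element of $K[s,s']$, and let $C$ be the integral closure of $A[s,s',u]$ in $K[s,s']$.

The function $u$ vanishes at the points $p=(xw,0)$ and $p'=(0,y/w)$ of $K^2$.
Let $V$ be a valuation ring of $K$ dominating $A$.
If $w\in V$, then evaluation at $p$ sends $s,s',u$ into $\mf_V$, and so sends $C$ into $V$.
If $w^{-1}\in V$, the same holds for $p'$.
For $g\in C$, the residue of the resulting value is a root of a monic polynomial over $k$ that depends only on $g$.
If $w$ is a unit of $V$, the residues of $g(p)$ and $g(p')$ agree.
Indeed, the lines $(xw,\lambda y/w)$ and $(\lambda xw,y/w)$ join $p$ to $p'$, and $u$ vanishes on both.
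On each of them $g$ restricts to an element of $V[\lambda]$ whose reduction is algebraic over $k$, hence constant.

So the residue of $g$ is a locally constant $k$-valued function on the space of valuation rings of $K$ dominating $A$, with its Zariski topology.
This space is connected.
Indeed, it is the limit of the closed fibers of the integral projective birational $A$-schemes, and these are connected because $A$ is normal \cite[Tag 0AY8]{Stacks}.
Hence the residue is independent of $V$ and defines a homomorphism $C\to k$, with kernel $\nf$.
Every $V$ receives an $A$-algebra map from $C_\nf$, so $C_\nf$ passes every test of $A$.
Thus $A\to(C_\nf)^+$ is a v-cover, and $(C_\nf)^+$ lifts to $H$.

\emph{Step 2: a cocycle of degree two.}
Apply Proposition \ref{prop:cocycle} to $(\CC[x,y]_{(x,y)})^+$ and the tests $(x^2;y)$ and $(y^2;x)$, obtaining $A'$ and $c$.
Put $A''=(A'[t]_{(\mf_{A'},t)})^+$ and $X'=\Spec(A'')$.
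Use Notation \ref{ntn:Q} for $Y\times_XX'\to X'$.

Let $(B,\mf_B\supseteq\qf\supseteq0)$ be an object of $\Scal_2$.
If $t$ is a nonzero element of $\qf$, then $B$ lifts to $H$, so the domain $B/\qf$ fails one of the two tests.
In this case let $\omega(B)$ be the constant value of $c$ on valuation rings dominating $B/\qf$.
Otherwise put $\omega(B)=0$.
This defines a function on $\pi_0Q_2$.

To see that $\omega$ is a cocycle, it suffices to consider $3$-flags whose ring is a valuation ring $V$.
On the poset of primes of $V$, the function $\omega$ is the cup product of two $1$-cocycles.
The first is $(\pf\supseteq\qf)\mapsto c(V_\pf/\qf)$.
The second takes the value $1$ if $t\in\pf\smallsetminus\qf$ and $0$ otherwise.

\emph{Step 3: failure of descent.}
If descent for $\Picond$ held over $X'$, then $|Q_\bullet|\simeq\B\Pt(X')$ would be contractible.
By Step 1 and the proof of Proposition \ref{prop:sufficiency}, the anima $Q_0\simeq\N_0(X')$ is a set and $\pi_0Q_1=\N_1(X')$.
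Since $\mathrm{H}^1(Q_0,\ZZ)=0$, the spectral sequence of the simplicial anima $Q_\bullet$ shows that $\mathrm{H}^2(\pi_0Q_\bullet,\ZZ)$ injects into $\mathrm{H}^2(|Q_\bullet|,\ZZ)=0$.
So $\omega$ is the coboundary of a function on $\N_1(X')$.
In particular, $\omega(B)$ depends only on the chain of primes of $A''$ under $B$.

Choose a prime $\qf$ of $A''$ lying over the ideal $(t)$.
Then $A''/\qf=A'$.
Let $V$ be any valuation ring of $\Frac(A')$ dominating $A'$.
Take a valuation ring of $\Frac(A'')$ dominating $A''_\qf$, and compose it with an extension of $V$ to its residue field.
This gives a $2$-flag over the chain $\mf_{A''}\supseteq\qf\supseteq0$.
Its ring is a valuation ring, so it lifts to $H$, and $\omega$ takes the value $c(V)$ on it.
So $c(V)$ is independent of $V$, contradicting Proposition \ref{prop:cocycle}(3).
\end{proof}

\end{document}
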